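\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sep}{\beta_{\mathrm{sep}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title[Separating invariants of linear degree]{Separating invariants of linear degree for arbitrary systems of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the invariants of degree $O(n)$ form a separating set for any system of binary forms of order at most $n$. In particular, they define the nullcone. The bound is sharp up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Invariant theory grew out of the problem of deciding whether two binary forms, or two systems of binary forms, differ only by a linear change of variables. This problem contains the classification of finite subsets of the projective line, of hyperelliptic curves, and of band-limited functions on the sphere up to rotation. In modern terms, the group $G=SL_2(\C)$ acts on the space $V_m$ of forms of order $m$ in $x,y$, and one studies the orbits in
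\[W=V_{n_1}\oplus\cdots\oplus V_{n_k}.\]
Every finite dimensional representation of $G$ has this shape. We put $n=\max n_i$ and assume that $n\ge1$.

Gordan proved that the ring of invariants $\C[W]^G$ is finitely generated. How the degrees of the necessary invariants grow with $n$ has been studied ever since. Let $\beta(W)$ be the least $d$ such that the invariants of degree at most $d$ generate $\C[W]^G$. Hilbert \cite{Hilbert} approached this number through the \emph{nullcone}, the common zero set of the homogeneous invariants of positive degree. Let $\sigma(W)$ be the least $d$ such that those of degree at most $d$ already define the nullcone. For the classification problem, the relevant notion lies between these two.

\begin{Def}[{see \cite[Definition 2.3.8]{DK}}]
A set of invariants is \emph{separating} if any two points of $W$ at which all its members agree give the same value to every invariant. As in \cite{KK}, we write $\sep(W)$ for the least $d$ such that the invariants of degree at most $d$ are separating.
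\end{Def}

Thus $\sigma(W)\le\sep(W)\le\beta(W)$. Jordan \cite{Jordan} obtained a bound of order $n^6$ for the degrees of generators. Hilbert's method was made effective by Popov \cite{Popov} and improved by Derksen \cite{Derksen}, whose results give $\sigma(W)=O(n^3)$. Much smaller values are expected. Dixmier \cite{Dixmier} conjectured in 1985 that, for $n$ divisible by $4$, the ring $\C[V_n]^G$ has a homogeneous system of parameters of degrees $2,3,\ldots,n-1$. For the other large values of $n$ he proposed similar sequences, ending in $n-1$ or $2n-2$; see also \cite{BDP,Abdesselam}. His conjectures imply that $\sigma(V_n)$ grows linearly. To our knowledge, even this consequence has remained open.

We prove it here, for all systems of forms, and with separation in place of the nullcone.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every $W$.
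\begin{enumerate}
\item The invariants of degree at most $Cn$ are separating.
\item The homogeneous invariants of positive degree at most $Cn$ define the nullcone.
\item Both bounds have the right order of growth: if $n\ge3$, then $\sigma(W)\ge n-1$, and $\sigma(W)\ge 2n-2$ if $n$ is also odd.
\end{enumerate}
\end{theorem}

Our starting point is the work of Dufresne, Elmer and Sezer \cite{DES}, who, extending \cite{EK}, found separating invariants of linear degree for the additive group. In the language of forms, that group comes with a marked point of $\PP^1$. They sort forms by their multiplicity at this point. Where the multiplicity is less than half the order, a quadratic invariant is non-zero and a local slice gives a normal form. The remaining forms are degenerated by a torus.

For $G$ there is no marked point, and the main work is to prove a dichotomy. Either a covariant of small degree marks a point, and a refinement of their method applies, or the covariants of degree $O(n)$ are too numerous to be orthogonal to one another. This is done in Section \ref{sets}. Section \ref{note} records some consequences and the questions that remain.

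\section{Separating sets}\label{sets}

All constants implied by $O(\cdot)$ are absolute. Let $v=(f_1,\ldots,f_k)\in W$. A \emph{covariant of $v$} of degree $d$ and order $m$ will mean the value at $v$ of an equivariant polynomial map $W\to V_m$ which is homogeneous of degree $d$. It is fixed by the stabilizer $G_v$. Covariants are closed under the transvectants
\[(g,h)_r=\sum_{i=0}^r(-1)^i\binom ri\frac{\partial^rg}{\partial x^{r-i}\partial y^i}\frac{\partial^rh}{\partial x^i\partial y^{r-i}},\]
and degrees add. The invariant pairing $\langle g,h\rangle=(g,h)_m$ on $V_m$ is non-degenerate. We give $x^iy^j$ the \emph{weight} $i-j$, so that two monomials of $V_m$ pair non-trivially exactly when their weights are opposite.

Write $[s]_i=s(s-1)\cdots(s-i+1)$. For $F=\sum a_ix^iy^{m-i}$ and $g=\sum g_ix^iy^{M-i}$, and $r\le\min(m,M)$, we have
\begin{equation}\label{value}
(F,g)_r(0,1)=r!\sum_{i=0}^r(-1)^i\,[m-r+i]_i\,[M-i]_{r-i}\,a_{r-i}\,g_i.
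\end{equation}
For $0\neq g\in V_m$ and $p\in\PP^1$, let $\ord_pg$ be the multiplicity of $p$ as a root, and put
\[\lambda_p(g)=2\ord_pg-m,\qquad H_i(g)=(g,g)_{2i}.\]
If $p$ is the root of $x$, then $\lambda_p(g)$ is the lowest weight occurring in $g$. The function $\lambda_p$ is additive on products. We call $g$ \emph{null} if $\lambda_p(g)>0$ for some $p$. Under Roberts' isomorphism, the $H_i$ with $i\ge1$ correspond to the quadratic invariants of \cite{EK,DES}.

\begin{proposition}\label{weights}
Let $0\ne g\in V_m$ and $e=\ord_pg$.
\begin{enumerate}
\item Every non-zero covariant $h$ of $g$ of degree $d$ has $\lambda_p(h)\ge d\lambda_p(g)$.
\item If $0\le i\le\min(e,m-e)$, then $H_i(g)\neq0$ and $\ord_pH_i(g)=2e-2i$.
\end{enumerate}
In particular, if $\lambda_p(g)\le0$, then $H_e(g)$ has order $-2\lambda_p(g)$ and does not vanish at $p$. If $\lambda_p(g)>0$, then $H_{m-e}(g)=\ell^{2\lambda_p(g)}$ for a linear form $\ell$ with root $p$.
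\end{proposition}

\begin{proof}
Let $p$ be the root of $x$. By equivariance under diagonal matrices, the coefficient of weight $w$ in $h$ is a combination of products of $d$ coefficients of $g$ whose weights add up to $w$. This gives (1), and reduces (2) to the case $g=x^ey^{m-e}$. Put $j=e-i$ and $l=m-e-i$. Up to a non-zero factor, the only coefficient of $H_i(g)$ is then
\[\sum_{s\in\Z}(-1)^s\binom{i+j}{i+s}\binom{j+l}{j+s}\binom{l+i}{l+s}=\frac{(i+j+l)!}{i!\,j!\,l!}\neq0.\]
The equality is Dixon's identity \cite[(5.29)]{GKP}.
\end{proof}

The next proposition uses the local slice of \cite{DES}. The invariants obtained there from the slice theorem have degrees too large for our purpose, so we replace them by transvectants.

\begin{proposition}\label{slice}
Let $q\in\PP^1$, and let $f$ be a non-zero component of $v$ with $b=-\lambda_q(f)>0$. Let $\mathcal S$ be the set of covariants of $v$ of degree at most $6n/b$ and order at most $6n$ which do not vanish at $q$. Let $t$ be the greatest common divisor of their orders. Then $t$ divides $\lambda_q(h)$ for every non-zero $G_v$-invariant form $h$.
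\end{proposition}

\begin{proof}
Let $q$ be the root of $x$, and write $f=\sum_{r\ge e}a_rx^ry^{m-r}$ with $a_e\ne0$, so that $b=m-2e$. Substituting $y+sx$ for $y$ adds $(m-e)sa_e$ to $a_{e+1}$, so we may assume that $a_{e+1}=0$. We show that $t$ divides every weight occurring in $v$. The diagonal matrices in $G$ of order dividing $t$ then fix $v$, and hence $h$, which proves the proposition.

Let $H=\sum\gamma_ix^iy^{2b-i}$ be the multiple of $H_e(f)$ with $\gamma_0=1$. Let $R$ be $\lceil n/(2b)\rceil$ or $\lceil n/(2b)\rceil+1$, and put
\[g=H^R=\sum g_ix^iy^{M-i},\qquad M=2bR.\]
Then $n\le M\le5n$ and $2R+1\le6n/b$. So a transvectant of a component of $v$ with $g$ lies in $\mathcal S$ unless it vanishes at $q$. By \eqref{value}, $(f,g)_e$ lies in $\mathcal S$, as does $H$. Their orders are $M+b$ and $2b$, so $t$ divides $b$ and $M$.

Suppose that $a_{e+j}\neq0$ and $t\nmid2j$, with $j$ minimal. Then $j\ge2$. The coefficient $\gamma_i$ is a combination of the products $a_{e+l}a_{e+i-l}$ with $0\le l\le i$. Hence $\gamma_i=g_i=0$ whenever $i<j$ and $t\nmid2i$, and $g_j=R\gamma_j$. Only the terms $i=0$ and $i=j$ of \eqref{value} remain, and
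\[(f,g)_{e+j}(0,1)=(e+j)!\,[M-j]_e\Bigl([M]_j\,a_{e+j}+(-1)^j[m-e]_j\,a_eR\gamma_j\Bigr).\]
As $j\ge2$, the quotient $[M]_j/R$ is strictly increasing in $R$. This value is therefore non-zero for one of the two choices of $R$. So $t$ divides the order $M+b-2j$, a contradiction. Thus $t$ divides all weights of $f$, and $g_i=0$ whenever $t\nmid 2i$.

Finally, let $F=\sum a'_rx^ry^{m'-r}$ be another component. Suppose that $a'_r\ne0$ and $t\nmid 2r-m'$, with $r$ minimal. Only the term $i=0$ of \eqref{value} remains, so $(F,g)_r\in\mathcal S$. Its order is $M+m'-2r$, again a contradiction.
\end{proof}

Recall that $v$ is \emph{stable} if for each $p\in\PP^1$ some non-zero component has $\lambda_p(f_i)<0$. Such a vector is fixed by no torus or unipotent subgroup of positive dimension, so $G_v$ is finite. If an element of $G_v$ is diagonalized, its order divides a non-zero weight of $v$, and so is at most $n$. A finite subgroup of $G$ has order at most $120$ or has a cyclic subgroup of index at most two. Hence
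\begin{equation}\label{stab}
|G_v|\le120n.
\end{equation}

\begin{Def}
A stable vector $v$ is \emph{$D$-spanning} if, for every $m\le240n$, the space $V_m^{G_v}$ is spanned by covariants of $v$ of degree at most $D$.
\end{Def}

The pairing is non-degenerate on $V_m^{G_v}$. To verify this property, it is therefore enough to \emph{detect} each non-zero $h\in V_m^{G_v}$ in degree at most $D$. By this we mean finding an invariant of $V_m\oplus W$ which is linear on $V_m$, has degree at most $D$ on $W$, and is non-zero at $(h,v)$. Indeed, such an invariant is the pairing with a covariant.

We first treat the situation in which a covariant marks a point.

\begin{proposition}\label{marked}
Let $v$ be stable. Suppose that $\ell^A$ is a covariant of $v$ of degree $d$, where $A>0$ and $\ell$ is a linear form with root $q$. Let $f$ be a component with $b=-\lambda_q(f)>0$.
\begin{enumerate}
\item If $d\le4$, then $v$ is $O(n)$-spanning.
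\item If $d\le cb$ with $c\ge1$, and $A\ge b^2$, then $v$ is $O(cn)$-spanning.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep $\mathcal S$, $t$ and $H$ from Proposition \ref{slice}, which shows that $t$ divides $b$ and $A$. Note also that $A\le dn$. Let $0\neq h\in V_m^{G_v}$ with $m\le240n$, and put
\[h_0=(h,H^{\lceil m/(2b)\rceil})_r,\qquad r=\ord_qh.\]
By \eqref{value}, $h_0$ does not vanish at $q$. Its order is at most $482n$ and is congruent to $-\lambda_q(h)$ modulo $2b$, so it is a multiple of $t$.

Let $s$ be a multiple of $t$ which divides $2b$. The orders of the members of $\mathcal S$ generate the group $t\Z/s\Z$. Multiplying $h_0$ by fewer than $s$ members of $\mathcal S$, we obtain a form $h_1$ whose order $\Omega$ lies in any prescribed class of this group. We have $\Omega\le500sn$, and the added factors have total degree at most $12n$. If $\alpha,\alpha'\ge0$ are integers with
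\[\alpha A=\Omega+2b\alpha',\]
then $\langle h_1H^{\alpha'},\ell^{\alpha A}\rangle\ne0$, because $h_1H^{\alpha'}$ does not vanish at $q$. This detects $h$ in degree $d\alpha+2\alpha'+O(n)$.

For (1), take $s=\gcd(A,2b)$ and $\Omega\equiv0\pmod s$. Let $\alpha$ be minimal with $\alpha A\ge\Omega$ and $\alpha A\equiv\Omega\pmod{2b}$. Then $\alpha<\Omega/A+2b\le502n$ and $\alpha'<A\le4n$.

For (2), take $\alpha=\lceil1000bn/A\rceil$, $s=2b$ and $\Omega\equiv\alpha A\pmod s$. Then $\Omega\le\alpha A\le(1000+c)bn$, so $0\le2\alpha'\le(1000+c)n$. Moreover, $d\alpha\le cb(1000n/b+1)\le1001cn$.
\end{proof}

The next two propositions supply many independent covariants. Let $f$ be a stable form of order $n_0\le n$; it has at least three distinct roots. Let $p_1,p_2$ be two roots with the largest multiplicities $e_1\ge e_2$, and put
\[b_i=n_0-2e_i,\qquad\delta=\tfrac12(b_1+b_2),\qquad\rho=\min(e_2,\lfloor n_0/3\rfloor).\]
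Then $0<b_1\le b_2$ and $\rho\ge1$, and every other root has multiplicity at most $\rho$. By Proposition \ref{weights}, $H_i(f)\ne0$ for $0\le i\le\rho$. We fix the constants
\[L=100,\qquad S=10^6,\qquad a=4S+2(L+3).\]

\begin{proposition}\label{pencil}
Suppose that $H_\rho(f)$ is not null. Then $f$ has covariants $P,Q$ of degree $a$ and of a common order $m_0\le1.01\,a(n_0-2\rho)$ such that the degree $\Delta$ of the rational function $P/Q$ on $\PP^1$ satisfies
\[0.97\,a\delta\le\Delta\le a\delta.\]
\end{proposition}

\begin{proof}
A non-zero covariant $h$ of $f$ of degree $d$ has order $dn_0-2w$ for an integer $w\geq0$, which we call its \emph{index}. Put
\[\epsilon_{p_i}(h)=\ord_{p_i}h-(de_i-w)\quad(i=1,2),\qquad\epsilon_p(h)=\ord_ph\quad(p\ne p_1,p_2).\]
These numbers are additive on products and are non-negative by Proposition \ref{weights}(1). Their sum over all $p$ is $d\delta$.

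Put $g=H_\rho(f)$. For each $p$ we construct a covariant $Z_p$ of degree $4S$ and index $4\rho S-2s_p$ such that
\begin{equation}\label{Zp}
0\le s_p<(L+2)\rho,\qquad\epsilon_p(Z_p)\le\frac{4S}L\,\epsilon_p(g).
\end{equation}
For $p=p_1,p_2$ we take $Z_p=g^{2S}$, which has $s_p=\epsilon_p(Z_p)=0$. For any other $p$, let $e=\ord_pf$, $e'=\ord_pg$ and $i=\min(e',L\rho)$, and consider the covariants of degree four
\[X=H_e(f)^2,\qquad Y=H_i(g).\]
Their indices are $4e\le4\rho$ and $4\rho+2i$. Since $g$ is not null, Proposition \ref{weights}(2) gives $\epsilon_p(X)=0$ and $\epsilon_p(Y)=2(e'-i)$. Let $Z_p=X^{S-c}Y^c$, where $c\in\{0,\ldots,S\}$ is maximal such that the index is at most $4\rho S$. Maximality gives the first part of \eqref{Zp}. If $e'\le L\rho$, then $\epsilon_p(Z_p)=0$. Otherwise $Y$ has index greater than $2L\rho$, so $c\le2S/L$. This gives the second part.

It remains to make the index independent of $p$. For $0\le s<(L+3)\rho$, choose a product $F_s$ of $L+3$ factors $H_i(f)$, with $0\le i\le\rho$, which has index $2s$. For $0\le j<\rho$, all the products $Z_pF_{s_p+j}$ lie in the space $E_j$ of covariants of degree $a$ and index $4\rho S+2j$. Averaging over $j$, we find
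\begin{align*}
\frac1\rho\sum_{j}\sum_p\min_{0\ne h\in E_j}\epsilon_p(h)
&\le\frac{4S}L\sum_p\epsilon_p(g)+\frac1\rho\sum_s\sum_p\epsilon_p(F_s)\\
&=\Bigl(\frac{8S}L+2(L+3)^2\Bigr)\delta\le0.03\,a\delta.
\end{align*}
So for some $j$ the sum of the minima is at most $0.03\,a\delta$. For general $P,Q\in E_j$, the degree of $P/Q$ is $a\delta$ minus this sum. Their order is at most $a(n_0-2\rho)+4(L+3)\rho$. This gives the bound on $m_0$, since $\rho\le n_0-2\rho$.
\end{proof}

Now suppose that $f$ is a component of $v$, and that no component is zero. Let $\Gamma\subset G$ be the subgroup preserving each line $\C f_i$. It permutes the roots of $f$, so it is finite. It contains $-1$, and its image in $PGL_2(\C)$ has order $N=|\Gamma|/2$. A covariant which is homogeneous in each component is an eigenvector for $\Gamma$.

The first step of the next proof is Olver's theorem on the signature curve of a binary form \cite[Chapter 8]{Olver}, which we reprove for convenience. The last step is a familiar spanning argument; compare \cite{BD}.

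\begin{proposition}\label{independent}
Let $z$ be a $\Gamma$-invariant rational function on $\PP^1$ of degree $\Delta>0$. For $1\le J\le\Delta/N$, there are covariants $u_1,\ldots,u_J$ of $v$ which are linearly independent over $\C(z)$ and have a common order, a common character of $\Gamma$, and a common degree at most $6J$.
\end{proposition}

\begin{proof}
Consider the vector field $\xi=(f,\cdot)_1=f_x\partial_y-f_y\partial_x$, and put $\kappa=H_1(f)/(2n_0-2)$. We have $\xi f=0$, and Euler's identity gives $\xi^2x=-\kappa x$ and $\xi^2y=-\kappa y$. We claim that the field $\C(\PP^1)^\Gamma$ is generated by
\[\eta_1=\frac{(\xi\kappa)^2}{\kappa^3},\qquad\eta_2=\frac{\xi^2\kappa}{\kappa^2},\qquad\theta_i=\frac{\kappa\,\xi f_i}{f_i\,\xi\kappa}\quad(1\le i\le k).\]
By Proposition \ref{weights}(2), the roots of $f$ account for at most $2n_0-6$ of the $2n_0-4$ roots of $\kappa$. At any other root of $\kappa$, the multiplicity of $\xi\kappa$ is one less than that of $\kappa$. Thus $\xi\kappa\neq0$, and $\eta_1$ has a pole and is not constant.

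Let $p$ be a general point, and let $p'$ have the same image under $(\eta_1,\eta_2)$. Near both points we have $\eta_2=\phi(\eta_1)$ for the same analytic function $\phi$. Scaling a vector of $\C^2$ multiplies $\kappa$ and $\xi\kappa$ by $s^2$ and $s^3$, with $s\neq0$ arbitrary. So $p$ and $p'$ have lifts to $\C^2$ at which both $\kappa$ and $\xi\kappa$ agree. Let $c$ and $c'$ be the trajectories of $\xi$ through these lifts. Along each of them, $\kappa$ solves
\[\ddot\kappa=\kappa^2\phi(\dot\kappa^2/\kappa^3)\]
with the same initial values. Hence $c$ and $c'$ solve the same linear equation $\ddot c=-\kappa c$. Since $\det(c,\dot c)=n_0f(c)\neq0$, and likewise for $c'$, we get $c'=\gamma c$ for some $\gamma\in GL_2(\C)$. As $f$ is constant on both trajectories and $c$ is not contained in a line through the origin, $f\circ\gamma$ is proportional to $f$. Also $p'=\gamma p$. It follows that $\C(\eta_1,\eta_2)$ is the fixed field of the stabilizer of $\C f$.

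If an element $\gamma$ of this stabilizer fixes $\theta_i$, then $\xi(\gamma f_i/f_i)=0$. Since $\xi(x/y)=-n_0f/y^2\ne0$, the function $\gamma f_i/f_i$ is constant. The claim now follows from Galois theory.

The field $\C(\PP^1)^\Gamma$ has degree $\Delta/N$ over $\C(z)$. Start with $u_1=1$, and suppose that $u_1,\ldots,u_J$ have been found, with $J<\Delta/N$. Their span over $\C(z)$ cannot be closed under multiplication by all of the generators above. So it omits $u_jP'/Q'$ for some $j$ and some generator $P'/Q'$. Here $P',Q'$ are covariants of the same order, character and degree, and this degree is at most six. We continue with $Q'u_1,\ldots,Q'u_J,P'u_j$.
\end{proof}

The result behind Theorem \ref{main} is the following.

\begin{theorem}\label{spanning}
Every stable vector $v\in W$ is $O(n)$-spanning.
\end{theorem}

\begin{proof}
We may discard the components which vanish or have order zero. Some product of at most three components is null or stable. Indeed, if no component is null or stable, then $\lambda_p(f_i)\le0$ for all $p$ and $i$, with equality at one or two points for each $i$. For each point with $\lambda_p(f_1)=0$, choose a component with $\lambda_p<0$. The product of $f_1$ with these components is stable.

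Adjoining such a product to $v$ leaves $G_v$ unchanged, and changes $n$ and all degrees by a factor of at most three. So we may assume that a component $f$ is null or stable. If $f$ is null, or if $f$ is stable and $H_\rho(f)$ is null, then Proposition \ref{weights} gives a covariant $\ell^A$ of degree at most four, and Proposition \ref{marked}(1) applies. Otherwise we take $P,Q$ from Proposition \ref{pencil} and put $z=P/Q$. Given $u_1,\ldots,u_J$ as in Proposition \ref{independent} and an integer $K\ge1$, the space
\[U=\operatorname{span}\{P^iQ^{K-i}u_j\mid0\le i\le K,\ 1\le j\le J\}\]
has dimension $(K+1)J$. There are two cases.

\smallskip
\emph{Case 1: $b_2\ge8b_1$.} We apply Proposition \ref{independent} to the system consisting of $f$ alone, with
\[K=2ab_1,\qquad J=\min(K,\Delta/N).\]
Since $\Delta\ge0.97\,a\delta\ge K$, we have $NJ\ge K$. The members of $U$ are covariants of $f$ of a common degree $d\le2aK$.

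As $e_1>e_2$, the group $\Gamma$ fixes $p_1$. Ratios of members of $U$ are $\Gamma$-invariant, so the multiplicities at $p_1$ of the non-zero members are congruent modulo $N$. These multiplicities take $\dim U$ distinct values. By Proposition \ref{weights}(1), some $u\in U$ therefore satisfies
\[\lambda_{p_1}(u)\ge-db_1+2N(\dim U-1)\ge-K^2+2K^2=K^2.\]
Proposition \ref{weights} now gives a covariant $\ell^A$ with root $p_1$, with $A\ge2K^2\geq b_1^2$, and of degree $2d\le8a^2b_1$. Proposition \ref{marked}(2) finishes this case.

\smallskip
\emph{Case 2: $b_2<8b_1$.} Now $\delta>\frac9{16}b_2$, and so
\begin{equation}\label{half}
2\Delta>1.09\,ab_2.
\end{equation}
We apply Proposition \ref{independent} to the whole of $v$, with $J=\Delta/N$. The integer $K$ will be chosen at the end, and no implied constant depends on it. Both $J$ and $N$ are at most $\Delta\le ab_2$. Thus the $u_j$ have degree $O(b_2)$ and order $O(nb_2)$. Let $\psi$ be the character by which $\Gamma$ acts on $U$.

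Let $0\ne h\in V_m^{G_v}$ with $m\le240n$. The group $\Gamma/G_v$ is abelian, and its character group is generated by the characters of the components of $v$. We may assume that $h$ is an eigenvector, because the functional constructed below vanishes on the other eigenspaces.

We first adjust characters and orders. Choose a product $g_0$ of fewer than $2N$ components such that $hg_0$ has character $\psi^{-2}$. Its order $m'$ is $O(nb_2)$, and is even because $-1\in\Gamma$. Put $l=\lfloor m'/(2n_0)\rfloor$, which is $O(n)$. Choose $i\ge n_0+2$ with $i=O(n)$ and $N\mid i+l$. Among the products of $f$, $\kappa$ and $\xi\kappa$ of a given degree $d\ge2$, every index from $2$ to $d$ occurs. So we can choose such products $g$ and $g'$, where $g$ has degree $i$ and index $2+m'/2-ln_0$, and $g'$ has degree $i+2l$ and index $2$. The spaces
\[U_1=hg_0gU,\qquad U_2=g'U\]
consist of forms of one and the same order $M$, and $\Gamma$ acts on them by inverse characters.

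By Proposition \ref{weights}(1), the non-zero members of $U_1$ and $U_2$ have $\lambda_{p_1}$ and $\lambda_{p_2}$ at least $-aKb_2-O(nb_2)$. If $e_2\le n_0/3$, then $\rho=e_2$ and $n_0\le3b_2$, and hence $M\le1.01\,aKb_2+O(nb_2)$. We can therefore fix an absolute constant $c>0$ such that
\[B=1.01\,aKb_2+cnb_2\]
has two properties: $\lambda_{p_1},\lambda_{p_2}\ge-B$ on $U_1$ and $U_2$, and $M\le B$ if $e_2\le n_0/3$.

Choose coordinates in which $p_1,p_2$ are the roots of $x,y$. Let $V'\subseteq V_M$ be the span of the monomials with weights in $[-B,B]$. It contains $U_1$ and $U_2$, and the pairing is non-degenerate on it. It is also $\Gamma$-stable. For if $e_2\le n_0/3$, then $V'=V_M$, and if $e_2>n_0/3$, then $\Gamma$ preserves $\{p_1,p_2\}$.

A non-zero member of $V'$ has at most $B$ roots outside $\{p_1,p_2\}$. An eigenvector which vanishes at a general point vanishes on an orbit of $N$ points. Hence every eigenspace of $\Gamma$ in $V'$ has dimension at most $B/N+1$. The eigenspaces containing $U_1$ and $U_2$ are dual to each other. If $U_1$ and $U_2$ were orthogonal, we would therefore have
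\[2(K+1)\Delta/N\le B/N+1,\]
and so $2K\Delta<B$. For $K=\lceil cn\rceil$ this contradicts \eqref{half}. With this choice, $\langle hg_0gu,g'u'\rangle\ne0$ for some $u,u'\in U$, which detects $h$ in degree $O(n)$.
\end{proof}

To deduce Theorem \ref{main}, we recover a stable vector from the pairings between its covariants. This is in the spirit of the method of Clebsch used by Mestre \cite{Mestre}. We need Klein's theorem that the ring of invariants in $\C[x,y]$ of a finite subgroup $F\subset G$ has a presentation with three homogeneous generators and one homogeneous relation, all of order at most $2|F|$; see \cite[Chapter 4]{Springer}.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{spanning}, there is a $D=O(n)$, with $D\ge2n$, such that all stable vectors are $D$-spanning. Suppose that the invariants of degree at most $3D$ agree at $v=(f_i)$ and $v'=(f'_i)$. A vector which is not stable has only non-negative weights in suitable coordinates. Its orbit closure then contains its part of weight zero, by which we may replace it. So each of $v,v'$ is either stable or fixed by the diagonal torus.

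Suppose first that both are fixed by the torus. This case is contained in \cite{DES}. We have $f_i=c_i(xy)^{n_i/2}$ for even $n_i$, and $f_i=0$ for odd $n_i$. Consider the invariants
\begin{itemize}
\item $\langle f_i,f_i\rangle$ for even $n_i$,
\item $\langle f_i,H_{n_i/4}(f_i)\rangle$ for $n_i\equiv0\pmod4$,
\item $\langle f_i^{n_j/2},f_j^{n_i/2}\rangle$ for $n_i\equiv n_j\equiv2\pmod4$.
\end{itemize}
Their values are fixed non-zero multiples of $c_i^2$, $c_i^3$ and $c_i^{n_j/2}c_j^{n_i/2}$. They determine the $c_i$ up to a simultaneous change of sign of those with $n_i\equiv2\pmod4$. That change is effected by $(x,y)\mapsto(y,-x)$, so $v'\in Gv$.

Next, it is impossible that $v$ is stable and $v'$ is fixed by the torus. Take $m=|G_v|$, and consider the matrix of pairings between the covariants of order $m$ and degree at most $D$. It is the same at $v$ and $v'$. At $v'$ it has rank at most one. At $v$ it has rank $\dim V_m^{G_v}$, by \eqref{stab}. This is at least two, since $V_m^{G_v}$ contains $\prod_{\gamma\in G_v}\gamma\ell$ for every linear form $\ell$.

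Finally, suppose that both vectors are stable. Let $m\le240n$, and let $\Psi\colon W\to V_m$ be an equivariant polynomial map of degree at most $2D$, not necessarily homogeneous. If $\Psi(v)=0$, then $\Psi(v')$ is orthogonal to all covariants of $v'$ of order $m$ and degree at most $D$, so $\Psi(v')=0$. Hence $\Psi(v)\mapsto\Psi(v')$ is a well-defined linear map $\varphi\colon V_m^{G_v}\to V_m$.

Every element of $V_m^{G_v}$ is already represented in degree at most $D$. It follows that $\varphi(gh)=\varphi(g)\varphi(h)$ whenever $gh$ has order at most $240n$. By Klein's theorem and \eqref{stab}, $\varphi$ extends to a homomorphism of algebras $\C[x,y]^{G_v}\to\C[x,y]$.

Number the components so that $n_1>0$ and $f_1'\ne0$, and choose $u'\in\C^2$ with $f_1'(u')\neq0$. The homomorphism $g\mapsto\varphi(g)(u')$ is evaluation at some $u\in\C^2$. Thus
\begin{equation}\label{agree}
\Psi(v)(u)=\Psi(v')(u')
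\end{equation}
for all $\Psi$ as above, and in particular $u\ne0$. Moving $v$ and $v'$ within their orbits, we may assume that $u=u'=(0,1)$. Write $f_1=\sum a_rx^ry^{n_1-r}$. Substituting $y+sx$ for $y$, we may further assume that $a_1=0$, and likewise for $f_1'$.

The value of $f_1$ at $u$ is $a_0\ne0$. For $i\ge1$, the values of $H_i(f_1)$ and $(f_1,H_i(f_1))_1$ are non-zero constants times $a_0a_{2i}$ and $a_0^2a_{2i+1}$, plus terms in the earlier coefficients, as long as the subscripts are at most $n_1$. So \eqref{agree} gives $f_1=f_1'$. By \eqref{value}, the values of $(f_j,f_1^{\lceil n/n_1\rceil})_r$ for $r=0,\ldots,n_j$ then determine the coefficients of $f_j$ in turn. All these covariants have degree at most $2D$ and order at most $3n$. Hence $v=v'$, which proves (1).

Statement (2) is the special case $v'=0$. For (3), consider $x^n+xy^{n-1}$ in a summand $V_n$. Its discriminant is non-zero, so it is not in the nullcone. Its weights are $n$ and $2-n$. An invariant of degree $d>0$ can be non-zero on it only if $d=i+j$ with $in=j(n-2)$. This forces $d\ge n-1$, and $d\ge2n-2$ when $n$ is odd.
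\end{proof}

\section{A note on systems of parameters}\label{note}

Let $R$ be the subalgebra of $\C[W]^G$ generated in degree at most $Cn$. By Theorem \ref{main}(2) and Hilbert's criterion \cite{Hilbert}, $\C[W]^G$ is a finite $R$-module. So $R$ contains a homogeneous system of parameters. Separation gives more. For a reductive group in characteristic zero, the ring of invariants is the normalization of any finitely generated graded separating subalgebra \cite[Theorem 2.3.12]{DK}. Thus $\C[W]^G$ is the normalization of $R$.

Two of the classification problems from the introduction are worth spelling out. Squarefree forms $f,f'$ of order $2g+2\ge6$ define isomorphic hyperelliptic curves exactly when $f'$ lies in the orbit of a multiple of $f$. These orbits are closed. So the curves are isomorphic if and only if there is an $s\ne0$ with $I(f')=s^{\deg I}I(f)$ for all homogeneous invariants $I$ of degree at most $C(2g+2)$.

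Likewise, polynomial invariants separate the orbits of $SO(3)$ in a real representation, and the spherical harmonics of degree $l$ complexify to $V_{2l}$. Any finite system of functions on the sphere with band limit $l\geq1$ is therefore determined up to a common rotation by its invariants of degree at most $2Cl$. No genericity assumption is needed.

The constant $C$ given by our proof is very large, and we have made no attempt to reduce it. Theorem \ref{main} establishes the order of growth of $\sigma(V_n)$ predicted by Dixmier, but not his conjectures themselves, since the parameters found in $R$ may have much larger degrees than its generators. It also leaves open the order of growth of $\beta(V_n)$. A natural next step would be to decide whether the lower bounds in Theorem \ref{main}(3) are the exact values of $\sigma(V_n)$ for all large $n$.

\begin{thebibliography}{99}

\bibitem{Abdesselam} A. Abdesselam, \emph{An algebraic independence result related to a conjecture of Dixmier on binary form invariants}, Res. Math. Sci. \textbf{6} (2019).

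\bibitem{BD} B. Blum-Smith and H. Derksen, \emph{Generic orbits, normal bases, and generation degree for fields of rational invariants}, preprint, 2025.

\bibitem{BDP} A. E. Brouwer, J. Draisma and M. Popoviciu, \emph{The degrees of a system of parameters of the ring of invariants of a binary form}, Transform. Groups \textbf{20} (2015), 953--967.

\bibitem{Derksen} H. Derksen, \emph{Polynomial bounds for rings of invariants}, Proc. Amer. Math. Soc. \textbf{129} (2001), 955--963.

\bibitem{DK} H. Derksen and G. Kemper, \emph{Computational Invariant Theory}, Encyclopaedia Math. Sci. 130, Springer, 2002.

\bibitem{Dixmier} J. Dixmier, \emph{Quelques r\'esultats et conjectures concernant les s\'eries de Poincar\'e des invariants des formes binaires}, Lecture Notes in Math. 1146, Springer, 1985, 127--160.

\bibitem{DES} E. Dufresne, J. Elmer and M. Sezer, \emph{Separating invariants for arbitrary linear actions of the additive group}, Manuscripta Math. \textbf{143} (2014), 207--219.

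\bibitem{EK} J. Elmer and M. Kohls, \emph{Separating invariants for the basic $\mathbb G_a$-actions}, Proc. Amer. Math. Soc. \textbf{140} (2012), 135--146.

\bibitem{GKP} R. L. Graham, D. E. Knuth and O. Patashnik, \emph{Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.

\bibitem{Hilbert} D. Hilbert, \emph{\"Uber die vollen Invariantensysteme}, Math. Ann. \textbf{42} (1893), 313--373.

\bibitem{Jordan} C. Jordan, \emph{M\'emoire sur les covariants des formes binaires}, J. Math. Pures Appl. (3) \textbf{2} (1876); second memoir, ibid. \textbf{5} (1879).

\bibitem{KK} M. Kohls and H. Kraft, \emph{Degree bounds for separating invariants}, Math. Res. Lett. \textbf{17} (2010), 1171--1182.

\bibitem{Mestre} J.-F. Mestre, \emph{Construction de courbes de genre 2 \`a partir de leurs modules}, Progr. Math. 94, Birkh\"auser, 1991, 313--334.

\bibitem{Olver} P. J. Olver, \emph{Classical Invariant Theory}, Cambridge University Press, 1999.

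\bibitem{Popov} V. L. Popov, \emph{Constructive invariant theory}, Ast\'erisque \textbf{87--88} (1981), 303--334.

\bibitem{Springer} T. A. Springer, \emph{Invariant Theory}, Lecture Notes in Math. 585, Springer, 1977.

\end{thebibliography}

\end{document}
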